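\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\bar}{\overline}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf A Kodaira--Miyaoka theorem\\[1mm] for Lagrangian fibrations}
\end{center}
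\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $(M,\Omega)$ be a compact holomorphically symplectic manifold of dimension $2n\ge 4$, not assumed to be K\"ahler, and $\pi\colon M\to \C P^n$ a Lagrangian fibration. We prove that $M$ is bimeromorphic to a K\"ahler manifold if and only if the form $\Omega\wedge\bar\Omega\wedge\pi^*\theta^{n-1}$ is not exact, where $\theta$ is the Fubini--Study form. For simply connected $M$, we give a similar criterion over any compact K\"ahler base. It involves only the real cohomology ring, and no Hodge decomposition is assumed on $M$. The proof has two parts. A minimum principle on the base shows that the smooth fibers are polarized abelian varieties. An estimate for their periods then shows that $M$ has a Moishezon degenerate twistor deformation, and we prove that this implies Fujiki class C.
\end{abstract}

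\tableofcontents

\section{Introduction}

\subsection{Kodaira's conjecture and Lagrangian fibrations}

Kodaira conjectured that a compact complex surface with even $b_1$ is K\"ahler. The elliptic case is due to Miyaoka \cite{Mi}, and the case of K3 surfaces to Siu \cite{Si2}; uniform proofs were found later by Buchdahl and Lamari \cite{Bu,La}. In the form given to it by Harvey and Lawson \cite{HL}, Miyaoka's theorem says that one positive current decides the question: an elliptic surface is K\"ahler unless its fiber is homologous to zero.

We prove a theorem of this kind for holomorphically symplectic manifolds of higher dimension, with Lagrangian fibrations in place of elliptic ones. In this paper a Lagrangian fibration has smooth base and equidimensional fibers (Definition \ref{def_fibration}). A compact complex manifold is of {\bf Fujiki class C} if it is bimeromorphic to a compact K\"ahler manifold. This is the natural property to look for, since a Mukai flop can destroy K\"ahlerness \cite[Example 21.9]{GHJ}.

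\begin{theorem}\label{thm_intro}
Let $(M,\Omega)$ be a compact holomorphically symplectic manifold of dimension $2n\ge4$, and $\pi\colon M\to B$ a Lagrangian fibration over a K\"ahler manifold $(B,\theta)$ with $b_2(B)=1$, such as $\C P^n$. Then $M$ is of Fujiki class C if and only if the form
\[
\Omega\wedge\bar\Omega\wedge\pi^*\theta^{n-1}
\]
is not exact.
\end{theorem}

\begin{proof} Corollary \ref{cor_one}. \end{proof}

The main result, Theorem \ref{thm_main}, allows any K\"ahler base, provided that $M$ is simply connected or $H^{2,0}(B)=0$. The criterion is then that $x\mapsto[\Re\Omega]^2\cup\pi^*x$ is injective on $H^{2n-2}(B,\R)$. We also show that the manifolds satisfying it are exactly the degenerate twistor deformations of Moishezon ones.

The closest earlier results concern these deformations. Soldatenkov and Verbitsky \cite{SV} proved that a degenerate twistor deformation of a compact hyperk\"ahler manifold is K\"ahler, completing work of Markman \cite{Mar} and Abasheva--Rogov \cite{AR}. In these papers a K\"ahler manifold with the same fibers is given in advance. Here there is none. At the outset we do not know that the smooth fibers are algebraic, or that the singular fibers are of class C.

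\subsection{Todorov's problem}

Todorov \cite{To} claimed that a simply connected compact holomorphically symplectic manifold with $h^{2,0}=1$ is K\"ahler. The Bogomolov--Guan manifolds \cite{Gu,Bo} show that this is false, and leave the problem of finding the correct hypothesis. They carry Lagrangian fibrations over $\C P^n$. Kurnosov and R\'ios Ortiz \cite{KR} recently found that their fibers are homologous to zero, and that the hyperplane class spans the radical of the Beauville--Bogomolov--Fujiki form.

Our criterion shows that a defect in the cohomology ring is the only way in which Todorov's statement can fail for a fibered manifold, up to bimeromorphic equivalence. In particular, it has the following consequence.

\begin{theorem}\label{thm_intro2}
Let $M$ be a compact holomorphically symplectic manifold of dimension $2n\ge4$ with the real cohomology ring of a simply connected hyperk\"ahler manifold of maximal holonomy. Let $\pi\colon M\to B$ be a Lagrangian fibration over a K\"ahler manifold $(B,\theta)$, with $\pi^*\theta$ not exact. Then $M$ is of Fujiki class C.
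\end{theorem}

\begin{proof} Corollary \ref{cor_fujiki}. \end{proof}

Conjecture 1.2 of \cite{SV} predicts class C for holomorphically symplectic limits of hyperk\"ahler manifolds; see also \cite{Pe}. Theorem \ref{thm_intro2} reaches this conclusion for fibered manifolds without assuming that any deformation of $M$ is K\"ahler.

In the K\"ahler case, the fibration is now known to be a mild assumption. By the SYZ theorem \cite{OA1,EM} and the theorem on the base \cite{OA2}, an irreducible hyperk\"ahler manifold with $b_2\ge5$ deforms to one fibered over $\C P^n$. This is the starting point of the classification outlined in \cite{EMq}. We do not use these results.

We do not construct fibrations on non-K\"ahler manifolds, so Todorov's problem without a fibration is not settled here. We also do not know whether the form in Theorem \ref{thm_intro} can be exact when the fiber is not homologous to zero.

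\subsection{Positive forms and the plan of the proof}

The form in Theorem \ref{thm_intro} is positive, so on a K\"ahler manifold it cannot be exact. Let us explain the converse when $B=\C P^n$.

If this form is not exact, it pairs non-trivially with a closed real $(2n-2)$-form $\xi$. Consider the current $\omega=\pi_*((\Re\Omega)^2\wedge\xi)$. After rescaling $\xi$, we have $\omega=\theta+dd^c\phi$. Away from the discriminant, $\omega$ has constant coefficients in the action coordinates, so its signature is the same at all points. At a minimum of $\phi$ it is positive. Thus $\omega$ is positive everywhere, and it polarizes the smooth fibers. In Section \ref{sec_pol} we show that $\phi$ grows slower than a logarithm near the discriminant, which is enough to move the minimum away from it.

In Section \ref{sec_alg} we show that the map $(x,y)\mapsto x-y$, defined for two points of a smooth fiber, extends meromorphically over the singular fibers. This turns $\xi$ into a class of degree two which is ample on the smooth fibers. In Section \ref{sec_twists} we make this class algebraic by a degenerate twistor deformation, and then pass back to $M$.

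\section{Preliminaries}

All manifolds are connected. We write $f\lesssim g$ if $f\le Cg$ for a constant $C$, and $f\asymp g$ if also $g\lesssim f$.

\subsection{Lagrangian fibrations}

A {\bf holomorphically symplectic manifold} is a complex manifold $M$ of dimension $2n$ with a closed non-degenerate holomorphic 2-form $\Omega$. We always take $M$ compact and $n\ge2$. We put $\rho=\Re\Omega$ and fix a Hermitian form $g$ on $M$.

\begin{definition}\label{def_fibration}
A {\bf Lagrangian fibration} is a surjective holomorphic map $\pi\colon M\to B$ to a complex manifold, whose fibers are all connected of dimension $n$, and whose smooth fibers are Lagrangian.
\end{definition}

Such a map is flat. Throughout the paper $B$ is K\"ahler, with K\"ahler form $\theta$. We denote the set of critical values by $\Delta$, its complement by $U$, and a smooth fiber by $F$. For $W\subset B$ we write $M_W=\pi^{-1}(W)$.

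We recall the Arnold--Liouville construction, which does not require $M$ to be K\"ahler. A holomorphic 1-form $a$ on an open set $W$ defines a vector field $X_a$ on $M_W$ by $\iota_{X_a}\Omega=\pi^*a$. These fields are vertical and commute. Their time-one flows $\exp(a)$ give an action of the sheaf $\Omega^1_B$ on $M$.

For $b\in U$, the fiber $M_b$ is a torsor under the compact torus $A_b=T_b^*B/\Lambda_b$. The lattices $\Lambda_b$ form a local system $\Lambda$ of closed holomorphic 1-forms, called {\bf periods}. Choose a local basis $\lambda_1,\dots,\lambda_{2n}$ of $\Lambda$ and a local holomorphic Lagrangian section. We obtain angle coordinates $x_i\in\R/\Z$ on the fibers and action coordinates $a_i$ on $U$, with
\begin{equation}\label{eq_action}
da_i=\Re\lambda_i,\qquad \Omega=\sum dx_i\wedge\lambda_i,\qquad \rho=\sum dx_i\wedge da_i .
\end{equation}

\begin{definition}
A {\bf real polarization} of $\pi$ is a K\"ahler form $\omega$ on $U$ which is locally equal to $\sum c_{ij}\,da_i\wedge da_j$, with $(c_{ij})$ a constant antisymmetric matrix. It is a {\bf polarization} if the $c_{ij}$ are rational.
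\end{definition}

These are the special K\"ahler metrics of \cite{Fr}. The dual metric on $T_b^*B$ is a flat K\"ahler metric on $A_b$. The matrix of its K\"ahler form in the basis $\lambda_i$ is a fixed multiple of $(c_{ij})^{-1}$. Hence a real polarization makes $V=R^1\pi_*\C|_U$ a polarized real variation of Hodge structure, with $V^{1,0}=TU$ and $V^{0,1}\cong T^*U$. A polarization, after rescaling, makes the $A_b$ a family of polarized abelian varieties. We write $\|\cdot\|$ for the norms defined by $\omega$.

\subsection{Degenerate twistor deformations}

Let $a=(a_{ij})$ be a \v Cech cocycle of holomorphic 1-forms for an open cover $\{W_i\}$ of $B$. Gluing the $M_{W_i}$ by the maps $\exp(a_{ij})$, we obtain a compact complex manifold $M^a\to B$, the {\bf twist} of $M$ by $a$. It depends only on the class of $a$ in $H^1(B,\Omega^1_B)$, and $(M^a)^{-a}=M$.

Since $B$ is K\"ahler, this class is represented by a closed $(1,1)$-form $\zeta$. Write $\zeta=d\beta_i$ on $W_i$, with $\beta_i$ of type $(1,0)$, and take $a_{ij}=\beta_i-\beta_j$. The forms $a_{ij}$ are closed, so $\Omega$ descends to $M^a$. The diffeomorphisms $\exp(\beta_i)$ satisfy $\exp(\beta_i)^*\Omega=\Omega+\pi^*\zeta$. They identify $M^a$ with the {\bf degenerate twistor deformation} $(M,\Omega+\pi^*\zeta)$ of \cite{V,BDV}; see \cite{AR}.

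\subsection{Fujiki class C}

Manifolds of class C have a Hodge decomposition, and class C is preserved under dominant meromorphic maps \cite{Fu1,Va}. The following consequence is well known; compare \cite{Fu2,ACRT}.

\begin{lemma}\label{lem_necessary}
Let $\pi\colon M\to B$ be a Lagrangian fibration, with $M$ of class C. Then $x\mapsto[\rho]^2\cup\pi^*x$ is injective on $H^{2n-2}(B,\R)$.
\end{lemma}

\begin{proof}
The pullback of $\pi^*\theta^n$ to a K\"ahler modification of $M$ is positive and non-zero, hence not exact. So there is a class $\zeta\in H^{2n}(M,\R)$ with $\int_F\zeta=1$. Since $\pi_*(\zeta\cup\pi^*x)=x$, the map $\pi^*$ is injective.

Multiplication by $\Omega^k$ is an isomorphism of bundles $\Omega_M^{n-k}\to\Omega_M^{n+k}$. Therefore multiplication by $\Omega$ on $\bigoplus H^{p,q}(M)$ belongs to an $\mathfrak{sl}_2$-triple with grading $p-n$. By conjugation, the same holds for $\bar\Omega$ and $q-n$. The two multiplications commute, and each preserves the grading of the other, so the two triples commute. The diagonal triple shows that $[\rho]^2\colon H^{2n-2}(M)\to H^{2n+2}(M)$ is an isomorphism.
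\end{proof}

\section{Existence of a polarization}\label{sec_pol}

The direct image under $\pi$ of a smooth form is a current with $L^1$ coefficients, because $\pi^{-1}(\Delta)$ has measure zero. On $U$ it is the smooth form given by integration along the fibers. Put $\delta(b)=\dist(b,\Delta)$.

\begin{lemma}\label{lem_growth}
Let $\Theta$ be a smooth real $(n+1,n+1)$-form on $M$ such that $\pi_*\Theta=\theta+dd^c\phi$. Then $\phi$ is smooth on $U$, and $\phi(b)=o(|\log\delta(b)|)$ as $\delta(b)\to0$.
\end{lemma}

\begin{proof}
Smoothness follows from elliptic regularity. The absolute value of the Laplacian of $\phi$ is bounded by a multiple of $\theta^n+\mu$, where $\mu$ is the measure $\pi_*(g^{n+1})\wedge\theta^{n-1}$. Let $m(b,r)$ be $r^{2-2n}$ times the $\mu$-mass of the ball with center $b$ and radius $r$. The Green function of $B$ is $O(\dist^{2-2n})$, so
\begin{equation}\label{eq_green}
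|\phi(b)|\lesssim 1+\int_0^1 m(b,r)\,\frac{dr}{r}.
\end{equation}

We claim that $m(b,r)\to0$ as $r\to0$, uniformly in $b$. Work in one of finitely many charts, with coordinates $z_1,\dots,z_n$. There $\theta^{n-1}$ is bounded by a multiple of $\sum_j\bigwedge_{i\ne j}\ii dz_i\wedge d\bar z_i$. By Fubini's theorem,
\[
m(b,r)\lesssim\sup_D\int_{\pi^{-1}(D)}g^{n+1},
\]
where $D$ runs over discs of radius $O(r)$ parallel to a coordinate axis.

Suppose these integrals stay above some $\epsilon>0$ for discs $D_k$ shrinking to a point $b_0$. We may assume that all $D_k$ are parallel to the first axis. Let $l_k$ be the line containing $D_k$, and $l$ the parallel line through $b_0$. The map $(z_2,\dots,z_n)\circ\pi$ is equidimensional, so the integration currents of its fibers, counted with multiplicities, vary continuously \cite{Ki}. Hence $[\pi^{-1}(l_k)]\to[\pi^{-1}(l)]$, and the limit has mass at least $\epsilon$ on $\pi^{-1}(b_0)$. This is impossible, because $\pi^{-1}(l)$ has pure dimension $n+1$ and $\pi^{-1}(b_0)$ has dimension $n$. The claim follows.

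The same continuity theorem bounds the volumes of the fibers of $\pi$. The \L ojasiewicz inequality bounds $|\Lambda^nd\pi|$ from below by a power of $\delta\circ\pi$. Therefore the density of $\mu$ is $O(\delta^{-k})$ for some $k\ge2$. The part of the integral \eqref{eq_green} with $r\le\delta(b)^k$ is then bounded. By the claim, the remaining part is $o(|\log\delta(b)|)$.
\end{proof}

\begin{theorem}\label{thm_pol}
Let $\pi\colon M\to B$ be a Lagrangian fibration, and $\xi$ a closed real $(2n-2)$-form on $M$. Assume that the cohomology class of $\omega=\pi_*(\rho^2\wedge\xi)$ is a K\"ahler class. Then $\omega|_U$ is a real polarization. It is a polarization if $[\xi]$ is rational. Moreover, the class of $\xi|_F$ is represented by a strictly positive translation-invariant $(n-1,n-1)$-form.
\end{theorem}

\begin{proof}
By \eqref{eq_action}, on $U$ we have
\begin{equation}\label{eq_const}
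\omega=-\sum_{i,j}\Big(\int_F dx_i\wedge dx_j\wedge\xi\Big)\,da_i\wedge da_j .
\end{equation}
The coefficients are locally constant, because $\xi$ is closed. They are rational when $[\xi]$ is rational.

The same formulas \eqref{eq_action} show that the currents
\[
\tfrac14\pi_*(\Omega^2\wedge\xi),\qquad \tfrac12\pi_*(\Omega\wedge\bar\Omega\wedge\xi),\qquad \tfrac14\pi_*(\bar\Omega{}^2\wedge\xi)
\]
have types $(2,0)$, $(1,1)$ and $(0,2)$. They are closed, and their sum is $\omega$. The first one is therefore a holomorphic form on $B$. It represents the $(2,0)$-part of a K\"ahler class, so it vanishes. Thus $\omega$ has type $(1,1)$. Choosing $\theta$ in the class of $\omega$, we get $\omega=\theta+dd^c\phi$ by the $dd^c$-lemma on $B$.

By \cite[Lemma 2.1]{DP}, there is a function $\psi$, smooth on $U$ and with logarithmic poles along $\Delta$, such that $dd^c\psi\ge-C\theta$. (If $\Delta$ is empty, take $\psi=0$.) Fix $0<\epsilon<1/C$. Apply Lemma \ref{lem_growth} to the $(n+1,n+1)$-part of $\rho^2\wedge\xi$. It shows that $\phi-\epsilon\psi$ tends to $+\infty$ near $\Delta$, and so attains its minimum at a point of $U$. At this point
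\[
\omega=\theta+dd^c\phi\ \ge\ \theta+\epsilon\,dd^c\psi\ >\ 0 .
\]
By \eqref{eq_const}, the rank of $\omega$ is constant on the connected manifold $U$. Hence $\omega$ is non-degenerate on $U$, its signature is constant, and it is positive everywhere on $U$.

Finally, the invariant $(1,0)$-forms on $M_b$ are the forms $\alpha_v=\sum\lambda_i(v)\,dx_i$, with $v\in T_bB$. Up to non-zero constants, $\omega(v,v')$ equals $\int_F\alpha_v\wedge\alpha_{v'}\wedge\xi$. Up to a positive constant, $\|v\|^2$ equals $\int_F\ii\alpha_v\wedge\bar\alpha_v\wedge\xi$. The first integral vanishes and the second is positive for $v\ne0$. This is the last assertion.
\end{proof}

\section{Polarized Lagrangian fibrations}\label{sec_alg}

\subsection{Periods near a general singular fiber}

General singular fibers were described by Hwang and Oguiso \cite{HO} when the fibers are of class C. We cannot assume this, so we estimate the periods directly. As in \cite{HO}, the Hamiltonian flows reduce the problem to a family of curves on a surface.

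Near a smooth point of a codimension one component of $\Delta$, choose coordinates $(t,w_1,\dots,w_{n-1})$ with $\Delta=\{t=0\}$. We use the same letters for their pullbacks to $M$. Let $\nu$ be the covolume of $\Lambda$ in the frame $dt,dw_1,\dots,dw_{n-1}$. Up to a constant, it is the density of $\pi_*(\Omega^n\wedge\bar\Omega{}^n)$, so it is locally integrable. We also have $\nu\gtrsim1$, since the Hamiltonian fields are bounded and the $g$-volumes of the fibers are bounded from below. Put $R=\log(1/|t|)$.

By \cite{Hi}, the hypersurface $\{t=0\}\subset M$ has a stratification satisfying Thom's condition. This means that every limit of the hyperplanes $\ker dt$ at a point of a stratum contains the tangent space of the stratum. We call a disc $D=\{w=c\}$ {\bf good} if $c$ is a regular value of $w$ on every stratum and $\nu$ is integrable on $D$ near $t=0$. By the theorems of Sard and Fubini, almost all discs are good.

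The estimates below are for $t\to0$ on a fixed good disc. For multivalued functions, the argument of the variable is kept in a bounded interval.

\begin{lemma}\label{lem_periods}
Let $D=\{w=c\}$ be a good disc. Let $x(\tau)$, $y(\tau)$ be holomorphic maps from a disc to $M$, both lying over $\tau\mapsto(\tau^m,c)$. Let
\[
p(\tau)=p_0\,dt+\sum_{j\ge1}p_j\,dw_j,\qquad \tau\ne0,
\]
be a continuous multivalued solution of $\exp(p)\,y=x$. Then
\[
|p_0|^2\lesssim\nu R,\qquad |p_j|\lesssim1\quad(j\ge1).
\]
In particular, taking $x=y$, these bounds hold for the periods.
\end{lemma}

\begin{proof}
Put $X_0=X_{dt}$ and $X_j=X_{dw_j}$. Let $\alpha_0,\dots,\alpha_{n-1}$ be the dual invariant 1-forms on the smooth fibers. Then $p_j(\tau)=\int_{\gamma_\tau}\alpha_j$, where $\gamma_\tau$ is a path from $y(\tau)$ to $x(\tau)$ in the fiber, whose homotopy class varies continuously.

Since $D$ is good, the form $dw=dw_1\wedge\dots\wedge dw_{n-1}$ does not vanish along the central fiber of $M_D$. Shrinking $D$, we may assume that $M_D$ is smooth and that $X_1,\dots,X_{n-1}$ are independent everywhere on it. Thom's condition and compactness give $|dt\wedge dw|_g\gtrsim|dt|_g$. Hence $|X_0\wedge\dots\wedge X_{n-1}|_g\gtrsim|X_0|_g$, and Cramer's rule gives
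\begin{equation}\label{eq_tang}
|\alpha_j|_g\lesssim1\qquad(j\ge1).
\end{equation}

Locally, $M_D$ is a product $S\times P$. Here $P$ is a polydisc with coordinates $q_j$ such that $X_j=\partial/\partial q_j$, and $t$ is a function on the surface $S$. The form $\alpha_0$ is closed and vanishes on the $X_j$ for $j\ge1$. So it is the pullback of a holomorphic form on the level curve $S_t$. On the fiber, $\alpha_0\wedge dq_1\wedge\dots\wedge dq_{n-1}=\alpha_0\wedge\dots\wedge\alpha_{n-1}$. Comparing the volume of $S_t\times P$ with that of the whole fiber, we get
\begin{equation}\label{eq_area}
\int_{S_t}\ii\alpha_0\wedge\bar\alpha_0\lesssim\nu .
\end{equation}

Apply functorial embedded resolution \cite{BM} to the central fiber of $M_D$. It respects the local products. The central fiber is then covered by finitely many charts $\{|u|,|v|<1\}\times P$ with $t=u^kv^l$, $k\ge1$, $l\ge0$. We may assume that the subsets $|u|,|v|<1/2$ still cover it.

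After a real oriented blow-up of the central fiber, the family becomes a proper locally trivial topological fibration over the blown-up disc \cite{NO}. The maps $x$ and $y$ lift to it. We can therefore choose the paths $\gamma_\tau$ so that they extend continuously to $|\tau|=0$. By compactness, $\gamma_\tau$ splits into a bounded number of pieces. Each piece lies in one of the smaller charts, and along it the arguments of the coordinates dividing $t$ change by a bounded amount. It suffices to estimate the integrals over one piece.

A piece is homotopic in its fiber, with fixed ends, to a path of bounded length. So \eqref{eq_tang} bounds the integrals of $\alpha_j$ for $j\ge1$.

A component of $\{u^kv^l=t\}$ is a disc, or an annulus $\{e^{-T}<|z|<1\}$ with $T\asymp R$. On a disc, the integral of $\alpha_0$ over the piece is $O(\sqrt\nu)$, by \eqref{eq_area} and the Cauchy estimates. On an annulus, write $\alpha_0=\sum_r c_rz^r\,dz/z$. The terms are orthogonal in $L^2$. Those with $r\ne0$ contribute $O(\sqrt\nu)$ in total, because the ends of the piece stay at a fixed distance from the boundary in the coordinate $\log z$. For the remaining term, \eqref{eq_area} gives $|c_0|^2T\lesssim\nu$, and its contribution is $O(|c_0|T)=O(\sqrt{\nu R})$.
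\end{proof}

\begin{corollary}\label{cor_norms}
Assume that $\pi$ has a real polarization $\omega$. Then on a good disc
\[
\|\partial/\partial w_j\|\lesssim1,\qquad\|dt\|^2\lesssim1/\nu,\qquad\|dw_j\|^2\lesssim R .
\]
In the setting of Lemma \ref{lem_periods}, we have $\|p\|^2\lesssim R$.
\end{corollary}

\begin{proof}
Since $\omega$ has constant coefficients in action coordinates, $\|v\|\lesssim\max_i|\lambda_i(v)|$. Lemma \ref{lem_periods} gives $\|\partial/\partial w_j\|\lesssim1$ and $\|\partial/\partial t\|^2\lesssim\nu R$. The determinant of the Hermitian matrix of $\omega$ is a constant multiple of $\nu$. By Hadamard's inequality, a diagonal entry of the inverse matrix is at most the product of the other diagonal entries of the matrix, divided by the determinant. This bounds $\|dt\|$ and $\|dw_j\|$. The bound on $p$ now follows from Lemma \ref{lem_periods}.
\end{proof}

\subsection{Holomorphic forms on the base}

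\begin{proposition}\label{prop_base}
If $\pi$ has a real polarization and $B$ is simply connected, then $H^{2,0}(B)=0$.
\end{proposition}

\begin{proof}
Suppose $\beta\ne0$ is a holomorphic 2-form on $B$. We begin as in the proof of the theorem of the fixed part \cite[\S7]{Sch}. View $\beta$ as a section of $\Lambda^2V^{0,1}$, the lowest Hodge bundle of $\Lambda^2V$. By Griffiths's curvature formula, $\log\|\beta\|$ is plurisubharmonic on $U$, and $\beta$ is a flat section of $\Lambda^2V$ if $\|\beta\|$ is constant.

On a good disc, $\log\|\beta\|\le\log R+O(1)$ by Corollary \ref{cor_norms}. So it extends subharmonically across the puncture, and is bounded by its maximum on the boundary circle. Since good discs are dense, $\log\|\beta\|$ is locally bounded above outside a subset of codimension two in $B$. It extends to a plurisubharmonic function on $B$, hence is constant.

Thus $\bar\beta$ is a flat section of $\Lambda^2V^{1,0}$. Contraction with it maps $V^*$ onto a non-zero flat subbundle $E\subset V^{1,0}=TU$. The monodromy of $E$ is unitary. It has determinant one, because a power of $\bar\beta$ trivializes $\det E$.

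We claim that the monodromy of $E$ on a good disc is trivial. Otherwise, it has two orthonormal eigenvectors $v_1,v_2$ with eigenvalues different from 1. Write $v_k=t^{s_k}u_k$, with $0<s_k<1$ and $u_k$ single-valued. The coordinates of $v_k$ are $O(\sqrt R)$ by Corollary \ref{cor_norms}, so $u_k$ is holomorphic at $t=0$. Choose holomorphic germs $f_1,f_2$, not both vanishing at $t=0$, such that $u=f_1u_1+f_2u_2$ satisfies $dt(u)=0$. Then $\|u\|$ is bounded by Corollary \ref{cor_norms}. But $\|u\|^2=\sum|f_k|^2|t|^{-2s_k}$ is unbounded. This proves the claim.

The local system $E$ therefore extends to $B$, and is trivial. Since $V\cong\Lambda\otimes\C$, there is a non-zero period $\lambda$ defined on all of $U$. By Lemma \ref{lem_periods}, each coefficient $f$ of $\lambda$ satisfies $|f|^2/R\lesssim\nu$ on a good disc. The function $\nu$ is integrable and $1/(|t|^2R)$ is not, so the Laurent series of $f$ has no negative terms. By Hartogs's theorem, $\lambda$ extends to a holomorphic 1-form on $B$. This is impossible on a simply connected compact K\"ahler manifold.
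\end{proof}

\subsection{The difference map}

In this subsection $\pi$ has a polarization. Let $\KK$ be the coarse moduli space of polarized abelian varieties of the corresponding type, together with a point. It is a finite quotient of a universal family with level structure. Hence it is quasi-projective, and we fix an embedding $\KK\subset\C P^N$. Consider the holomorphic map
\[
\Phi\colon M_U\times_UM_U\longrightarrow\KK,\qquad (x,y)\longmapsto(A_{\pi(x)},\,x-y).
\]
Its restriction to $F\times\{y\}$ is finite, because a polarized abelian variety has finitely many automorphisms.

\begin{proposition}\label{prop_mero}
The map $\Phi$ extends to a meromorphic map $M\times_BM\dashrightarrow\C P^N$.
\end{proposition}

\begin{proof}
{\bf Step 1.} Let $x(\tau),y(\tau),p(\tau)$ be as in Lemma \ref{lem_periods}. We show that $\Phi(x(\tau),y(\tau))$ extends holomorphically to $\tau=0$.

We may replace $\tau$ by a root of it. Then the abelian varieties have a level structure, and the monodromy of $\Lambda$ is $1+\mathsf N$ with $\mathsf N^2=0$. The family extends to a semiabelian family $G$ over the disc, pulled back from the universal one over a toroidal compactification \cite{FC}. Let $\g$ be its bundle of Lie algebras, with a smooth Hermitian norm $|\cdot|$. Put $s=\log\tau/(2\pi\ii)$.

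We use three standard facts (\cite[Theorems 4.9 and 6.6]{Sch}). They can be read off from the period matrix, which is the sum of a holomorphic matrix and $s$ times a constant semipositive one.
\begin{enumerate}
\item[(a)] For $v\in\g$, we have $R^{-1/2}|v|\lesssim\|v\|\lesssim|v|$.
\item[(b)] For $\lambda\in\Lambda_\Q$, the section $\tilde\lambda=\lambda-s\,\mathsf N\lambda$ of $\g$ is holomorphic at $\tau=0$.
\item[(c)] Let $\lambda\ne0$ and $\mathsf N\lambda=0$. Then $\|\lambda\|\asymp R^{-1/2}$ if $\lambda\in\mathsf N\Lambda_\Q$, and $\|\lambda\|\asymp1$ otherwise.
\end{enumerate}

Continuation around the puncture sends $p$ to $p+\lambda$ for some $\lambda\in\Lambda$. Therefore
\[
p=f+s\,\tilde\lambda+\frac{s(s-1)}2\,\mathsf N\lambda
\]
with $f$ single-valued. By Corollary \ref{cor_norms}, $\|p\|\lesssim R^{1/2}$. So $|f|$ is bounded by a power of $R$, and $f$ is holomorphic at $\tau=0$.

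The first two terms have norm $O(R)$. If $\mathsf N\lambda\ne0$, the third has norm $\asymp R^{3/2}$, which is too large. Hence $\mathsf N\lambda=0$ and $p=f+s\lambda$. Now $\|\lambda\|\lesssim R^{-1/2}$, so $\lambda=\mathsf N\mu$ for some $\mu\in\Lambda_\Q$.

The section $p-\mu$ is single-valued and bounded by a power of $R$, hence holomorphic at $\tau=0$. Choose $k>0$ with $k\mu\in\Lambda$. Then $k(x-y)=\exp(k(p-\mu))$ extends to a holomorphic section of $G$. The universal semiabelian scheme is algebraic, so the corresponding map to $\KK$ has no essential singularity. Multiplication by $k$ is a finite morphism of $\KK$, so the same is true for $x-y$.

\medskip

{\bf Step 2.} The space $M\times_BM$ is flat over $B$, so $M_U\times_UM_U$ is dense in it. Let $Z$ be its normalization. A prime divisor of $Z$ lying over $\Delta$ dominates a codimension one component of $\Delta$, because $Z\to B$ is equidimensional. Near a general point of this divisor, $Z$ has coordinates $(\tau,z)$ such that $t=\tau^m$ and the $w_j$ are among the coordinates $z$. For almost all $z$, Step 1 applies to the disc $z=\mathrm{const}$.

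Levi's theorem \cite[Chapter 1]{Si1} says that a meromorphic function on $\{\tau\ne0\}$ extends meromorphically across $\{\tau=0\}$ if its restrictions to the discs $z=\mathrm{const}$ do so for a set of $z$ of positive measure. Hence the affine coordinates of $\Phi$ extend across the divisor. They extend across subsets of codimension two because $Z$ is normal.
\end{proof}

\begin{corollary}\label{cor_torsion}
The sheaves $R^i\pi_*\OO_M$ are torsion-free.
\end{corollary}

\begin{proof}
Let $b\in B$. Cut $M$ near a point of $M_b$ by $n$ general local equations. This gives an analytic subset $\Sigma\subset M_W$, finite of some degree $d$ over a neighborhood $W$ of $b$. By Proposition \ref{prop_mero}, the map
\[
M_W\dashrightarrow W\times\operatorname{Sym}^d\C P^N,\qquad
x\longmapsto\Big(\pi(x),\ \sum_{y\in\Sigma\cap M_{\pi(x)}}[\Phi(x,y)]\Big)
\]
is meromorphic. It is generically finite onto its image. Its Stein factorization shows that $M_W$ is bimeromorphic to a space projective over $W$.

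After shrinking $W$, Hironaka's Chow lemma gives a modification $\sigma\colon\widetilde M\to M_W$ with $\widetilde M$ smooth and K\"ahler. We have $R\sigma_*K_{\widetilde M}=K_{M_W}\cong\OO_{M_W}$. It remains to apply Takegoshi's theorem \cite{Ta}: the higher direct images of the canonical bundle of a K\"ahler manifold under a proper surjective map are torsion-free.
\end{proof}

\begin{corollary}\label{cor_eta}
Assume one of the following.
\begin{enumerate}
\item[(a)] The class of $F$ in $H_{2n}(M,\R)$ is non-zero.
\item[(b)] Some $\xi\in H^{2n-2}(M,\Q)$ restricts on $F$ to the class of a strictly positive invariant $(n-1,n-1)$-form.
\end{enumerate}
Then there is a class $\eta\in H^2(M,\Z)$ which is ample on the smooth fibers.
\end{corollary}

\begin{proof}
Let $Z$ be a resolution of the graph of $\Phi$, isomorphic to $M_U\times_UM_U$ over $U$. Denote its projections to $M$ by $p_1,p_2$. Let $h\in H^2(Z,\Z)$ be the pullback of the hyperplane class. On $M_b\times M_b$, with $b\in U$, it is the pullback of an ample class $h_b$ on $A_b$ under $(x,y)\mapsto x-y$.

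In case (a), take $\zeta\in H^{2n}(M,\Q)$ with $\int_F\zeta=1$. Put $\eta=p_{1*}(h\cup p_2^*\zeta)$. Then $\eta|_{M_b}=h_b$.

In case (b), put $\eta=p_{1*}(h^2\cup p_2^*\xi)$. Its restriction to $F=M_b$ is the Pontryagin product of $h_b^2$ and $\xi|_F$. Choose linear coordinates $z_i$ on $A_b$ in which both classes are diagonal:
\[
h_b=\sum_ie_i,\qquad \xi|_F=\sum_jc_j\bigwedge_{i\ne j}e_i,\qquad e_i=\ii dz_i\wedge d\bar z_i,\quad c_j>0 .
\]
The Pontryagin product is a positive multiple of $\sum_i\big(\sum_{j\ne i}c_j\big)e_i$. This form is positive, since $n\ge2$. Hence $\int_F\eta^n>0$, and we are in case (a).

Finally, clear denominators.
\end{proof}

\section{Moishezon twists and Fujiki class C}\label{sec_twists}

\subsection{Existence of a Moishezon twist}

For projective $M$, the isomorphism $\kappa$ below is due to Matsushita \cite{Mat}. Projective twists of hyperk\"ahler manifolds appear in \cite{Mar,AR}.

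\begin{proposition}\label{prop_moishezon}
Let $\pi\colon M\to B$ be a Lagrangian fibration over a projective manifold. Assume that $\eta\in H^2(M,\Z)$ is ample on the smooth fibers. Then some twist $M^a$ is Moishezon.
\end{proposition}

\begin{proof}
The class $\eta$ defines a polarization, so Corollary \ref{cor_torsion} applies. The image of $\eta$ in $H^0(B,R^2\pi_*\OO_M)$ vanishes on $U$, hence everywhere. Cover $B$ by small balls $W_i$. By the exponential sequence, the smooth line bundle with Chern class $\eta$ has a holomorphic structure $L_i$ over each $M_{W_i}$. The differences of the $\bar\partial$-operators give a cocycle $\epsilon_{ij}$ with values in $R^1\pi_*\OO_M$. On the overlaps, $L_j\cong L_i\otimes e(\epsilon_{ij})$, where $e\colon H^1(\OO)\to H^1(\OO^*)$ is the exponential map.

For a local 1-form $a$, let $\kappa(a)\in R^1\pi_*\OO_M$ be the derivative of $\exp(sa)^*L_i$ at $s=0$. Up to a constant, it is the contraction of $X_a$ with the curvature of $L_i$. Over $U$, the map $\kappa$ is the isomorphism given by the polarization, and does not depend on $i$. By torsion-freeness, we get a global map $\kappa\colon\Omega^1_B\to R^1\pi_*\OO_M$.

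Translations act trivially on $R^1\pi_*\OO_M$ over $U$, hence everywhere. So the derivative of $\exp(sa)^*L_i$ equals $\kappa(a)$ for all $s$, and
\begin{equation}\label{eq_square}
\exp(a)^*L_i\cong L_i\otimes e(\kappa(a)).
\end{equation}

We claim that $\kappa$ is an isomorphism. The cup product and the trace map give
\[
\Lambda^nR^1\pi_*\OO_M\longrightarrow R^n\pi_*\OO_M\cong R^n\pi_*K_M\longrightarrow K_B .
\]
The composition with $\Lambda^n\kappa$ is an endomorphism of $K_B$ which is non-zero on $U$, hence a non-zero constant. Pairing with the image of $\Lambda^{n-1}\kappa$ therefore defines a map
\[
R^1\pi_*\OO_M\longrightarrow\mathcal Hom(\Omega_B^{n-1},K_B)=\Omega_B^1
\]
which is left inverse to $\kappa$ up to a constant. The cokernel of $\kappa$ is then a torsion direct summand of a torsion-free sheaf, and it vanishes.

Put $a_{ij}=\kappa^{-1}(\epsilon_{ij})$. By \eqref{eq_square}, the bundles $L_i$ become isomorphic on the overlaps in $M^a$. The isomorphisms satisfy the cocycle condition up to a 2-cocycle $c$ with values in $\OO_B^*$. The sheaves $\pi_*L_i$ have the same rank $r>0$, and their determinants show that $c^r$ is a coboundary. Hence the $L_i^{\otimes r}$ glue to a line bundle $L$ on $M^a$, ample on the smooth fibers.

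For $H$ sufficiently ample on $B$, the sheaf $\pi_*L^{\otimes3}\otimes H$ is globally generated. The sections of $L^{\otimes3}\otimes\pi^*H$ then embed the smooth fibers. Together with $\pi$, they map $M^a$ bimeromorphically onto a projective variety.
\end{proof}

\subsection{Twists of Moishezon manifolds}

Class C is not an open condition in families, so we first replace a Moishezon manifold by a projective one which can still be twisted.

\begin{lemma}\label{lem_model}
Let $\pi\colon M\to B$ be a Lagrangian fibration, with $M$ Moishezon and $B$ projective. Then there is a projective manifold $X\to B$, bimeromorphic to $M$ over $B$, on which the action of $\Omega^1_B$ is holomorphic.
\end{lemma}

\begin{proof}
Take a smooth projective modification of $M$. Its general fiber over $B$ is birational to an abelian variety, so it has a good minimal model. By \cite[Theorem 2.12]{HX}, the modification then has a minimal model $Y$ over $B$. Thus $Y$ is a projective variety with terminal singularities, and $K_Y$ is nef over $B$.

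Let $p\colon Z\to M$ and $q\colon Z\to Y$ be a common projective resolution. Let $E$ be the divisor of $p^*\Omega^n$. Since $M$ is smooth, $E$ is effective, and its components are exactly the $p$-exceptional divisors. We have $K_Y=q_*E$. Since $Y$ is terminal, $0\le q^*K_Y\le E$. So $q^*K_Y$ is effective, $p$-exceptional and $p$-nef. It vanishes by the negativity lemma.

It follows that $Y\dashrightarrow M$ contracts no divisors. For a 1-form $a$ on $W\subset B$, the field $X_a$ is therefore holomorphic on $Y_W$ outside codimension two. It extends to $Y_W$ by normality. It is vertical, hence complete. Let $X\to Y$ be the functorial resolution \cite{BM}. It is compatible with local analytic isomorphisms, so the flows lift to $X$.
\end{proof}

The next proof compares different twists by fiberwise multiplication. This is a standard device for torus fibrations; see, for example, \cite{CHL}.

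\begin{proposition}\label{prop_classC}
Let $\pi\colon M\to B$ be a Lagrangian fibration, with $M$ Moishezon and $B$ projective. Then every twist $M^a$ is of Fujiki class C.
\end{proposition}

\begin{proof}
Let $X$ be as in Lemma \ref{lem_model}. The twists $X^{sa}$, $s\in\C$, form a smooth proper family with central fiber $X$. By the Kodaira--Spencer stability theorem, $X^{sa}$ is K\"ahler for small $s$.

Choose an algebraic multisection $\Sigma$ of $X\to B$, of degree $d$. For $k\ge1$, the formula
\[
\mu(x)=x+k\sum_{y\in\Sigma\cap M_{\pi(x)}}(x-y)
\]
defines a dominant rational map $X\dashrightarrow X$ over $B$. With $m=1+kd$, it satisfies $\mu\circ\exp(a_{ij}/m)=\exp(a_{ij})\circ\mu$. Hence its restrictions over the $W_i$ glue to a dominant meromorphic map $X^{a/m}\dashrightarrow X^a$.

For large $k$ the source is K\"ahler. Therefore $X^a$ is of class C, and so is the bimeromorphic manifold $M^a$.
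\end{proof}

\subsection{The criterion for Fujiki class C}

We can now put the pieces together.

\begin{theorem}\label{thm_main}
Let $(M,\Omega)$ be a compact holomorphically symplectic manifold of dimension $2n\ge4$, and $\pi\colon M\to B$ a Lagrangian fibration over a K\"ahler manifold. Assume that $M$ is simply connected or that $H^{2,0}(B)=0$. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $M$ is of Fujiki class C.
\item[(ii)] The map $H^{2n-2}(B,\R)\to H^{2n+2}(M,\R)$, $x\mapsto[\Re\Omega]^2\cup\pi^*x$, is injective.
\item[(iii)] The fibration has a polarization, and a smooth fiber has non-zero class in $H_{2n}(M,\R)$.
\item[(iv)] Some degenerate twistor deformation of $M$ is Moishezon.
\end{enumerate}
\end{theorem}

\begin{proof}
If $M$ is simply connected, so is $B$, because the fibers are connected. By Proposition \ref{prop_base}, under either assumption $H^{2,0}(B)=0$ as soon as $\pi$ has a real polarization. In that case $B$ is projective.

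The implication (i)$\Rightarrow$(ii) is Lemma \ref{lem_necessary}.

Assume (ii). By Poincar\'e duality, the map
\[
H^{2n-2}(M,\R)\longrightarrow H^2(B,\R),\qquad\xi\longmapsto\pi_*([\rho]^2\cup\xi)
\]
is surjective. Theorem \ref{thm_pol} gives a real polarization. Hence $H^{2,0}(B)=0$, and the K\"ahler cone is open in $H^2(B,\R)$. Some rational class $\xi$ is therefore sent to a K\"ahler class. By Theorem \ref{thm_pol} again, $\pi$ has a polarization, and $\xi$ satisfies condition (b) of Corollary \ref{cor_eta}. We obtain a class $\eta$ with $\int_F\eta^n>0$, which proves (iii).

Assume (iii). Then $B$ is projective, and (iv) follows from Corollary \ref{cor_eta} and Proposition \ref{prop_moishezon}.

Assume (iv), with $M^a$ Moishezon. Then $B$ is Moishezon and K\"ahler, hence projective. Since $M=(M^a)^{-a}$, Proposition \ref{prop_classC} gives (i).
\end{proof}

The assumption $H^{2,0}(B)=0$ holds whenever $\Omega$ spans the holomorphic 2-forms on $M$, as in Todorov's statement.

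\begin{corollary}\label{cor_one}
Let $\pi\colon M\to B$ be a Lagrangian fibration over a K\"ahler manifold $(B,\theta)$ with $b_2(B)=1$. Then $M$ is of Fujiki class C if and only if $\Psi=\Omega\wedge\bar\Omega\wedge\pi^*\theta^{n-1}$ is not exact.
\end{corollary}

\begin{proof}
Here $H^{2,0}(B)=0$, and $\theta^{n-1}$ spans $H^{2n-2}(B,\R)$. By \eqref{eq_action}, each term of $\Omega^2\wedge\pi^*\theta^{n-1}$ contains $n+1$ forms of type $(1,0)$ pulled back from $B$, so this form vanishes. Thus $\rho^2\wedge\pi^*\theta^{n-1}=\frac12\Psi$, and we apply Theorem \ref{thm_main}.
\end{proof}

Following \cite{SV}, call $M$ {\bf $d$-commendable} if it carries a closed real $2d$-form $\gamma$ such that $\gamma^{d,d}-\epsilon g^d$ is weakly positive for some $\epsilon>0$. For $d=1$, this means that $M$ is Hermitian symplectic.

\begin{corollary}\label{cor_comm}
In the setting of Corollary \ref{cor_one}, if $M$ is $(n-1)$-commendable, then it is of Fujiki class C. If $M$ is Hermitian symplectic, then it is K\"ahler.
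\end{corollary}

\begin{proof}
Near a point of $M_U$, write $\Omega=\sum dp_j\wedge dz_j$, with $z_j$ coordinates on $B$ in which $\theta$ is diagonal at the given point. There $\Psi$ is a positive combination of the forms $(\sqrt{-1})^{(n+1)^2}\sigma_j\wedge\bar\sigma_j$, where $\sigma_j=dp_j\wedge dz_1\wedge\dots\wedge dz_n$. So $\Psi$ is strongly positive and non-zero. If $\gamma$ is as above with $d=n-1$, then $\int_M\Psi\wedge\gamma>0$, and $\Psi$ is not exact.

A Hermitian symplectic manifold is $(n-1)$-commendable by \cite[Proposition 4.2]{SV}. By Chiose's theorem \cite{Ch}, a Hermitian symplectic manifold of class C is K\"ahler.
\end{proof}

The last corollary contains Theorem \ref{thm_intro2}, since the cohomology ring of a simply connected hyperk\"ahler manifold of maximal holonomy satisfies the Fujiki relation with a non-degenerate form \cite{Fu2}.

\begin{corollary}\label{cor_fujiki}
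Let $\pi\colon M\to B$ be a Lagrangian fibration over a K\"ahler manifold $(B,\theta)$, with $\pi^*\theta$ not exact. Assume that $\int_M\eta^{2n}=c\,q(\eta)^n$ for all $\eta\in H^2(M,\R)$, where $c$ is a constant and $q$ a non-degenerate quadratic form. Then $M$ is of Fujiki class C.
\end{corollary}

\begin{proof}
Put $f=[\pi^*\theta]$. Since $\rho^{2n}$ is a volume form, $c\ne0$ and $q(\rho)\ne0$. We have $q(\pi^*x)=0$ for all $x\in H^2(B,\R)$, because $x^{2n}=0$. Also $\int_Mf\rho^{2n-1}=0$ for reasons of type, so $q(f,\rho)=0$. Polarizing the Fujiki relation, we find non-zero constants $c',c''$ such that, for all $x$ and $\eta$,
\[
\int_Bx^n\cdot\int_F\eta^n=c'\,q(\pi^*x,\eta)^n,\qquad
\int_M\rho^2f^{n-1}\eta^{n-1}=c''\,q(\rho)\,q(f,\eta)^{n-1}.
\]
The linear form $q(f,\cdot)$ is non-zero. The first identity with $x=[\theta]$ shows that $F$ is not homologous to zero, so $\pi^*$ is injective. For arbitrary $x$, it shows that $q(\pi^*x,\cdot)$ is proportional to $q(f,\cdot)$. Hence $b_2(B)=1$. The second identity shows that $[\rho]^2f^{n-1}\ne0$, and Corollary \ref{cor_one} applies.
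\end{proof}

\begin{thebibliography}{ACRT}
\small

\bibitem[AR]{AR} A. Abasheva, V. Rogov, {\em Shafarevich--Tate groups of holomorphic Lagrangian fibrations}, arXiv:2112.10921.

\bibitem[ACRT]{ACRT} B. Anthes, A. Cattaneo, S. Rollenske, A. Tomassini, {\em $\partial\bar\partial$-complex symplectic and Calabi--Yau manifolds: Albanese map, deformations and period maps}, Ann. Global Anal. Geom. 54 (2018).

\bibitem[BM]{BM} E. Bierstone, P. Milman, {\em Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. 128 (1997).

\bibitem[Bo]{Bo} F. Bogomolov, {\em On Guan's examples of simply connected non-K\"ahler compact complex manifolds}, Amer. J. Math. 118 (1996).

\bibitem[BDV]{BDV} F. Bogomolov, R. D\'eev, M. Verbitsky, {\em Sections of Lagrangian fibrations on holomorphically symplectic manifolds and degenerate twistorial deformations}, arXiv:2011.00469.

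\bibitem[Bu]{Bu} N. Buchdahl, {\em On compact K\"ahler surfaces}, Ann. Inst. Fourier 49 (1999).

\bibitem[Ch]{Ch} I. Chiose, {\em Obstructions to the existence of K\"ahler structures on compact complex manifolds}, Proc. Amer. Math. Soc. 142 (2014).

\bibitem[CHL]{CHL} B. Claudon, A. H\"oring, H.-Y. Lin, {\em The fundamental group of compact K\"ahler threefolds}, Geom. Topol. 23 (2019).

\bibitem[DP]{DP} J.-P. Demailly, M. P\u aun, {\em Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. 159 (2004).

\bibitem[EMq]{EMq} P. Engel, L. Marquand, {\em Classification of hyperk\"ahler manifolds}, in: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

\bibitem[EM]{EM} P. Engel, M. Mauri, {\em Hyperk\"ahler SYZ conjecture}, arXiv:2610.12277.

\bibitem[FC]{FC} G. Faltings, C.-L. Chai, {\em Degeneration of abelian varieties}, Springer, 1990.

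\bibitem[Fr]{Fr} D. Freed, {\em Special K\"ahler manifolds}, Comm. Math. Phys. 203 (1999).

\bibitem[Fu1]{Fu1} A. Fujiki, {\em On automorphism groups of compact K\"ahler manifolds}, Invent. Math. 44 (1978).

\bibitem[Fu2]{Fu2} A. Fujiki, {\em On the de Rham cohomology group of a compact K\"ahler symplectic manifold}, Adv. Stud. Pure Math. 10 (1987).

\bibitem[GHJ]{GHJ} M. Gross, D. Huybrechts, D. Joyce, {\em Calabi--Yau manifolds and related geometries}, Springer, 2003.

\bibitem[Gu]{Gu} D. Guan, {\em Examples of compact holomorphic symplectic manifolds which are not K\"ahlerian II}, Invent. Math. 121 (1995).

\bibitem[HX]{HX} C. Hacon, C. Xu, {\em Existence of log canonical closures}, Invent. Math. 192 (2013).

\bibitem[HL]{HL} R. Harvey, H. B. Lawson, {\em An intrinsic characterization of K\"ahler manifolds}, Invent. Math. 74 (1983).

\bibitem[Hi]{Hi} H. Hironaka, {\em Stratification and flatness}, in: Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977.

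\bibitem[HO]{HO} J.-M. Hwang, K. Oguiso, {\em Characteristic foliation on the discriminant hypersurface of a holomorphic Lagrangian fibration}, Amer. J. Math. 131 (2009).

\bibitem[Ki]{Ki} J. King, {\em The currents defined by analytic varieties}, Acta Math. 127 (1971).

\bibitem[KR]{KR} N. Kurnosov, \'A. D. R\'ios Ortiz, {\em Hodge theory and topology of Bogomolov--Guan manifolds}, arXiv:2611.01210.

\bibitem[La]{La} A. Lamari, {\em Courants k\"ahl\'eriens et surfaces compactes}, Ann. Inst. Fourier 49 (1999).

\bibitem[Mar]{Mar} E. Markman, {\em Lagrangian fibrations of holomorphic-symplectic varieties of $K3^{[n]}$-type}, in: Algebraic and complex geometry, Springer, 2014.

\bibitem[Mat]{Mat} D. Matsushita, {\em Higher direct images of dualizing sheaves of Lagrangian fibrations}, Amer. J. Math. 127 (2005).

\bibitem[Mi]{Mi} Y. Miyaoka, {\em K\"ahler metrics on elliptic surfaces}, Proc. Japan Acad. 50 (1974).

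\bibitem[NO]{NO} C. Nakayama, A. Ogus, {\em Relative rounding in toric and logarithmic geometry}, Geom. Topol. 14 (2010).

\bibitem[OA1]{OA1} OpenAI, {\em The strong hyperk\"ahler SYZ conjecture}, preprint, 2026.

\bibitem[OA2]{OA2} OpenAI, {\em Projective-space bases of Lagrangian fibrations}, preprint, 2026.

\bibitem[Pe]{Pe} A. Perego, {\em K\"ahlerness of moduli spaces of stable sheaves over non-projective K3 surfaces}, Algebr. Geom. 6 (2019).

\bibitem[Sch]{Sch} W. Schmid, {\em Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973).

\bibitem[Si1]{Si1} Y.-T. Siu, {\em Techniques of extension of analytic objects}, Marcel Dekker, 1974.

\bibitem[Si2]{Si2} Y.-T. Siu, {\em Every K3 surface is K\"ahler}, Invent. Math. 73 (1983).

\bibitem[SV]{SV} A. Soldatenkov, M. Verbitsky, {\em Hermitian-symplectic and K\"ahler structures on degenerate twistor deformations}, arXiv preprint, 2024.

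\bibitem[Ta]{Ta} K. Takegoshi, {\em Higher direct images of canonical sheaves tensorized with semi-positive vector bundles by proper K\"ahler morphisms}, Math. Ann. 303 (1995).

\bibitem[To]{To} A. Todorov, {\em Every holomorphic symplectic manifold admits a K\"ahler metric}, MPIM preprint, 1985.

\bibitem[Va]{Va} J. Varouchas, {\em K\"ahler spaces and proper open morphisms}, Math. Ann. 283 (1989).

\bibitem[V]{V} M. Verbitsky, {\em Degenerate twistor spaces for hyperk\"ahler manifolds}, J. Geom. Phys. 91 (2015).

\end{thebibliography}

\end{document}
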